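\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{oprob}[thm]{Open Problem}
\newtheoremstyle{defbreak}{\topsep}{\topsep}{\upshape}{}{\bfseries}{}{\newline}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{defbreak}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\val}[2]{\langle #1\,|\,#2\rangle}

\title{On the biautomaticity of bucolic and tapered groups}
\author{Claude}
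\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kandybo, following Levitt and McCammond, asked whether CAT(0) cubical complexes and systolic complexes have a common generalization whose groups are biautomatic. We give a positive answer in all dimensions: every group acting geometrically on a bucolic complex is biautomatic. This is a special case of a theorem about graphs. We introduce tapered graphs, which are characterized by simple connectivity of their triangle-square complex and two local conditions. They include systolic graphs, Helly graphs and all weakly modular graphs without $3$-cubes. We prove that groups acting geometrically on tapered graphs are biautomatic, and that this remains true for graphs assembled from tapered pieces in the way a CAT(0) cubical complex is assembled from edges.
\end{abstract}

\section{Introduction}

CAT(0) cubical complexes and systolic complexes are the two classical models of combinatorial nonpositive curvature. Each is recognized by a local condition together with simple connectivity, and each forces a group acting on it geometrically to be biautomatic in the sense of \cite{ECH}. This was proved by G.~Niblo and L.~Reeves \cite{NR} in the cubical case and by T.~Januszkiewicz and J.~\'Swi\k{a}tkowski \cite{JS} in the systolic case, after the two-dimensional work of S.~Gersten and H.~Short \cite{GS}. The two proofs use different paths, and neither class contains the other.

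It is natural to look for one class of spaces which contains both and still yields biautomaticity. R.~Levitt and J.~McCammond \cite{LM} studied CAT(0) triangle-square complexes as a two-dimensional test case. M.~Kandybo \cite{Kan} stated the general question and showed that the paths proposed in \cite{LM} need not fellow travel.

Metric graph theory offers two candidates in arbitrary dimension. The \emph{bucolic complexes} of \cite{BCC} are simply connected complexes, built from products of simplices, which satisfy a list of local conditions. They were introduced as a common generalization of CAT(0) cubical and systolic complexes. The \emph{weakly modular graphs} \cite{CCHO} form a larger class, which also contains Helly graphs. So far biautomaticity has been established one family at a time: for swm-graphs \cite{CCHO}, Helly graphs \cite{Helly}, graphs with convex balls \cite{CB}, Coxeter groups and their blowups \cite{OP,KP}, and $7$-located $5$-systolic complexes \cite{Oya}. To our knowledge, it was not known for bucolic complexes.

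Call a weakly modular graph \emph{tapered} if, whenever $d(u,y)=3$, the neighbours of $y$ lying on geodesics from $u$ to $y$ are all adjacent to one neighbour of $u$. A \emph{system of panels} (Definition \ref{df:panels}) is a decomposition of a graph into subgraphs which fit together like the edges of a CAT(0) cubical complex, or like the factors of a Cartesian product. Our result is the following.

\textbf{Main Theorem}\\
\textit{Let a group $G$ act geometrically on a graph $X$. If $X$ has a $G$-invariant system of tapered panels, then $G$ is biautomatic. In particular, $G$ is biautomatic in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is the $1$-skeleton of a bucolic complex;
\item[(b)] $X$ is tapered;
\item[(c)] $X$ is weakly modular and has no subgraph isomorphic to the $1$-skeleton of the $3$-cube.
\end{itemize}}

Case (a) answers the question above and contains the theorems of Niblo--Reeves and Januszkiewicz--\'Swi\k{a}tkowski. Case (b) covers systolic, weakly systolic, quadric and Helly groups, and groups acting on buildings of type $\widetilde A_n$, by a single short argument. Case (c) shows that cubes are the only remaining difficulty for weakly modular graphs. We do not settle the case of all weakly modular graphs, nor the conjecture of Levitt and McCammond on CAT(0) triangle-square complexes; see Section \ref{sec:final}.

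Several ingredients come from earlier work. For bipartite graphs, our tapering condition is the interval condition by which H.-J.~Bandelt, A.~D\"ahlmann and H.~Sch\"utte \cite{BDS} characterized absolute retracts. Our paths in tapered graphs are close relatives of the directed geodesics of \cite{JS} and the normal clique-paths of \cite{Helly}. The main new step is Lemma \ref{lm:key}, which moves the initial point of such a path without using convexity of balls or the Helly property. Panels are modelled on the fiber-complemented graphs of M.~Chastand \cite{Cha}. Our way of passing through them generalizes the normal cube paths of \cite{NR}; for graph products of groups, compare \cite{HM}.

Section \ref{sec:prelim} collects definitions and quoted results. In Section \ref{sec:tapered} we characterize tapered graphs locally and give examples. Section \ref{sec:normal} constructs paths in a tapered graph. Section \ref{sec:panels} combines these paths across panels and proves the Main Theorem. Section \ref{sec:final} lists the questions that remain.

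\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of graphs}

All graphs on which we measure distances are simple, connected and locally finite. We identify an induced subgraph with its vertex set. We write $d$ for the distance, $N(y)$ for the set of neighbours of $y$, and $I(u,v)$ for the set of vertices lying on geodesics from $u$ to $v$. The set of \emph{lower neighbours} of $y$ with respect to $u$ is
\[
L_u(y)=\{x\in N(y) : d(u,x)=d(u,y)-1\}.
\]
An action by automorphisms is \emph{geometric} if it has finite vertex stabilizers and finitely many orbits of vertices.

\begin{df}[weakly modular graph]
A graph is \emph{weakly modular} if the following two conditions hold for every vertex $u$.
\begin{itemize}
\item[(TC)] If $y,y'$ are adjacent and $d(u,y)=d(u,y')$, then $L_u(y)\cap L_u(y')\neq\emptyset$.
\item[(QC)] If $d(u,y)\geqslant 2$ and $x,x'\in L_u(y)$, then $L_u(x)\cap L_u(x')\neq\emptyset$.
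\end{itemize}
A weakly modular graph without induced $4$-cycles is \emph{weakly bridged}.
\end{df}

Weakly bridged graphs are the $1$-skeleta of weakly systolic complexes, and they include the $1$-skeleta of systolic complexes \cite{CO}.

The \emph{triangle-square complex} of a graph is obtained by attaching a $2$-cell along each $3$-cycle and each induced $4$-cycle. We use the following local-to-global theorem from \cite[Chapter 3]{CCHO}.

\begin{thm}[Chalopin, Chepoi, Hirai, Osajda]\label{thm:ltg}
A graph is weakly modular if and only if its triangle-square complex is simply connected, (TC) holds whenever $d(u,y)=2$, and (QC) holds whenever $d(u,y)=3$.
\end{thm}

\begin{df}[gated set]
A nonempty set $A$ of vertices of $X$ is \emph{gated} if for every $x\in X$ there is a vertex $\pi_A(x)\in A$ such that $d(x,a)=d(x,\pi_A(x))+d(\pi_A(x),a)$ for all $a\in A$. The sets $\pi_A^{-1}(a)$, $a\in A$, are the \emph{fibers} of $A$. The graph $X$ is \emph{fiber-complemented} if all fibers of all gated sets are gated.
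\end{df}

The next properties are standard; see \cite{DS,vdV}.

\begin{fact}\label{fact:gated}
Gated sets have the following properties.
\begin{itemize}
\item[(G1)] A gated set $A$ contains every geodesic between two of its vertices, and $\pi_A$ does not increase distances.
\item[(G2)] A nonempty intersection of gated sets is gated.
\item[(G3)] Finitely many pairwise intersecting gated sets have a common vertex.
\item[(G4)] If gated sets $A$ and $B$ intersect, then $\pi_A(B)= A\cap B$.
\end{itemize}
\end{fact}

We need only the graph-theoretic description of bucolic complexes, which is contained in \cite[Theorems 1 and 2]{BCC}. A gated subgraph is \emph{elementary} if its only proper gated subsets are single vertices. Below, $W_4$ is the cone over a $4$-cycle and $W_4^-$ is $W_4$ with one spoke removed.

\begin{thm}[Bre\v sar, Chalopin, Chepoi, Gologranc, Osajda]\label{thm:bucolic}
For a locally finite graph $X$ the following are equivalent:
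\begin{itemize}
\item[(i)] $X$ is the $1$-skeleton of a bucolic complex;
\item[(ii)] $X$ is weakly modular and has no induced $K_{2,3}$, $W_4$ or $W_4^-$;
\item[(iii)] $X$ is fiber-complemented and its elementary gated subgraphs are weakly bridged.
\end{itemize}
\end{thm}

\subsection{Biautomaticity}

A \emph{path} of length $n$ is a sequence $\gamma(0),\dots,\gamma(n)$ of vertices in which consecutive terms are adjacent. We extend it by $\gamma(t)=\gamma(0)$ for $t<0$ and $\gamma(t)=\gamma(n)$ for $t>n$. Paths $\gamma,\gamma'$ \emph{$k$-fellow travel} if $d(\gamma(t),\gamma'(t))\leqslant k$ for all $t$.

\begin{df}[biautomatic group]
A group is \emph{biautomatic} if there are a finite symmetric generating set, a regular language over it which represents every element, and a constant $k$ with the following property. Any two paths in the Cayley graph which are labelled by words of the language, and whose corresponding endpoints are at distance at most $1$, $k$-fellow travel.
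\end{df}

\begin{df}[automaton over a graph]
An \emph{automaton over} $X$ is a directed graph $M$, whose vertices are called \emph{states}, together with sets of \emph{initial} and \emph{final} states and a map $M\to X$ taking states to vertices and edges to edges. We require that only finitely many states lie over each vertex. A path in $X$ is \emph{recognized} if it is the image of a directed path from an initial state to a final state. If $G$ acts on $X$, the automaton is \emph{$G$-equivariant} when $G$ acts on $M$ preserving all of this structure.
\end{df}

Biautomaticity will be deduced from \cite[Theorem 1.1]{Swi}.

\begin{thm}[\'Swi\k{a}tkowski]\label{thm:swi}
Let $G$ act geometrically on a graph $X$, let $v_0$ be a vertex, and let $\mathcal P$ be the set of paths recognized by a $G$-equivariant automaton over $X$. Suppose that:
\begin{itemize}
\item[(i)] all paths of $\mathcal P$ have both ends in $Gv_0$, and every ordered pair of vertices of $Gv_0$ is joined by a path of $\mathcal P$;
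\item[(ii)] there are constants $C,D$ such that any two paths of $\mathcal P$ whose corresponding endpoints are at distance at most $\ell$ $(C\ell+D)$-fellow travel.
\end{itemize}
Then $G$ is biautomatic.
\end{thm}

\section{Tapered graphs}\label{sec:tapered}

\begin{df}[centre, tapered graph]\label{df:tapered}
Let $d(u,y)\geqslant 2$. A \emph{$u$-centre} of $y$ is a vertex $z$ with $d(u,z)=d(u,y)-2$ which is adjacent to every vertex of $L_u(y)$. A graph is \emph{tapered} if it satisfies (TC) and $y$ has a $u$-centre for all $u,y$ with $d(u,y)\geqslant2$.
\end{df}

The existence of centres implies (QC), so tapered graphs are weakly modular. The next lemma shows that Definition \ref{df:tapered} agrees with the one given in the introduction.

\begin{lm}\label{lm:three}
A weakly modular graph is tapered as soon as $y$ has a $u$-centre whenever $d(u,y)=3$.
\end{lm}

\begin{proof}
Let $k=d(u,y)\geqslant2$. If $k=2$, then $u$ is a centre, so assume $k\geqslant3$. We show by induction on $|S|$ that the vertices of any nonempty $S\subseteq L_u(y)$ have a common lower neighbour with respect to $u$. This is clear for $|S|=1$.

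Let $S=S'\cup\{b\}$ and $a\in S'$. Let $c$ be a common lower neighbour of $S'$, and let $c'$ be a common lower neighbour of $a$ and $b$, which exists by (QC). Since $c,c'\in L_u(a)$, condition (QC) gives $e\in L_u(c)\cap L_u(c')$. Then $d(u,e)=k-3$ and $d(e,y)=3$. Every vertex of $S$ is adjacent to $c$ or to $c'$, so $S\subseteq L_e(y)$. An $e$-centre of $y$ is adjacent to $e$ and to all of $S$, and hence lies at distance $k-2$ from $u$.
\end{proof}

Together with Theorem \ref{thm:ltg} this gives a local criterion.

\begin{prop}[local criterion]
A graph is tapered if and only if its triangle-square complex is simply connected, (TC) holds whenever $d(u,y)=2$, and $y$ has a $u$-centre whenever $d(u,y)=3$.
\end{prop}

A failure of tapering always produces a cube.

\begin{prop}[cubes]\label{prop:cube}
Let $X$ be weakly modular and not tapered. Then there are vertices $u,y$ with $d(u,y)=3$, neighbours $a_1,a_2,a_3$ of $y$ and neighbours $b_1,b_2,b_3$ of $u$, such that $a_i$ is adjacent to $b_j$ exactly when $i\neq j$. These eight vertices are distinct and span a subgraph containing the $1$-skeleton of the $3$-cube.
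\end{prop}

\begin{proof}
By Lemma \ref{lm:three} there are $u,y$ at distance $3$ such that $y$ has no $u$-centre. Take a minimal set $S\subseteq L_u(y)$ without a common lower neighbour. By (QC) it contains three distinct vertices $a_1,a_2,a_3$. Let $b_i$ be a common lower neighbour of $S\setminus\{a_i\}$. It is not adjacent to $a_i$, by the choice of $S$. In particular the $b_i$ are distinct.
\end{proof}

\begin{exam}[systolic and weakly systolic complexes]\label{ex:bridged}
Weakly bridged graphs are tapered. Otherwise take vertices as in Proposition \ref{prop:cube}. The $4$-cycles $y\,a_1b_3a_2$ and $u\,b_1a_3b_2$ are not induced, so $a_1a_2$ and $b_1b_2$ are edges. Then $a_1a_2b_1b_2$ is an induced $4$-cycle, a contradiction.
\end{exam}

\begin{exam}[square and quadric complexes]
The $1$-skeleta of quadric complexes, which include the CAT(0) square complexes, are bipartite weakly modular graphs without isometric $6$-cycles \cite{Hoda}. They are tapered, because in a bipartite graph the cycle $a_1b_2a_3b_1a_2b_3$ of Proposition \ref{prop:cube} is isometric.
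\end{exam}

\begin{exam}[Helly graphs]
A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. Such a graph is tapered. If $d(u,y)=k\geqslant 2$, then the unit balls around the vertices of $L_u(y)$ and the ball of radius $k-2$ around $u$ intersect pairwise, and any common vertex is a $u$-centre of $y$. Condition (TC) follows in the same way.
\end{exam}

\begin{exam}[quotients of lattices]
Let $\Lambda$ be a lattice with an automorphism $\varphi$ such that $x<\varphi x$ for all $x$, and such that for all $x,y$ we have $y\leqslant\varphi^n x$ for some $n$. Join two distinct $\varphi$-orbits when they have representatives with $x\leqslant y\leqslant\varphi x$, and assume that the resulting graph is locally finite. Graphs of this kind are studied in \cite{HH}. They include the $1$-skeleta of locally finite buildings of type $\widetilde A_n$ and the quotients of Cayley graphs of Garside groups by the Garside element. We check that they are tapered.

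The distance between the orbits of $u$ and $y$ is the least $n$ such that $u\leqslant y\leqslant\varphi^nu$ for a suitable representative $y$. Indeed, a path of length $n$ gives such inequalities, and conversely one can step from $y$ to $y\wedge\varphi^{n-1}u$. Fix such a representative $y$.

Let $n\geqslant2$, and represent a lower neighbour of $y$ by $s$ with $s\leqslant y\leqslant\varphi s$. Then $\varphi^ju\leqslant s\leqslant\varphi^{j+n-1}u$ for some $j$, and $j=0$ by the minimality of $n$. The element $z=u\vee(\varphi^{-1}y\wedge\varphi^{n-2}u)$ satisfies $z\leqslant s\leqslant\varphi z$ and $u\leqslant z\leqslant\varphi^{n-2}u$. As $z$ does not depend on $s$, it is a centre.

For (TC), let $y'$ be a neighbour of $y$, also at distance $n$, with $u\leqslant y'\leqslant\varphi^nu$. We have $y\leqslant\varphi^jy'\leqslant\varphi y$ for some $j$, and minimality gives $j\in\{0,1\}$. After exchanging $y$ and $y'$ if necessary, $y\leqslant y'\leqslant\varphi y$. Then $u\vee\varphi^{-1}y'$ is a common lower neighbour.
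\end{exam}

The $1$-skeleton of the cubical tiling of $\mathbb R^3$ is not tapered, although it is a product of three tapered graphs. This is why panels will be needed.

\section{Normal paths}\label{sec:normal}

Throughout this section $Y$ is a tapered graph.

\begin{df}[normal path]
A geodesic $y_0,\dots,y_n$ from $u=y_0$ to $v=y_n$ is \emph{normal} if $y_{i-2}$ is a $u$-centre of $y_i$ for every $i\geqslant2$ with $i\equiv n \pmod 2$.
\end{df}

Any two vertices are joined by a normal path. Starting from $v$, choose successive centres $y_{n-2},y_{n-4},\dots$, and take any $y_{i-1}\in L_u(y_i)$ in between. We make no attempt to choose the centres canonically.

\begin{lm}[moving the terminal point]\label{lm:end}
Let $v'\in L_u(v)$. Every normal path from $u$ to $v$ $2$-fellow travels with every normal path from $u$ to $v'$.
\end{lm}

\begin{proof}
Denote the paths by $y_0,\dots,y_n$ and $y'_0,\dots,y'_{n-1}$. We claim that $y'_{i-1}\in L_u(y_i)$ whenever $1\leqslant i\leqslant n$ and $i\equiv n\pmod2$. This holds for $i=n$. Suppose that it holds for some $i\geqslant3$. Since $y_{i-2}$ is a centre of $y_i$, it is adjacent to $y'_{i-1}$, so $y_{i-2}\in L_u(y'_{i-1})$. Since $y'_{i-3}$ is a centre of $y'_{i-1}$, it is adjacent to $y_{i-2}$. This proves the claim, and the claim gives $d(y_j,y'_j)\leqslant2$ for all $j$.
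\end{proof}

Moving the initial point is harder, because it changes the sets of lower neighbours and hence the centres. A centre for the new initial point need not be a centre for the old one, and an error made at every step would accumulate. The next lemma shows that the centres can be chosen so that no error is made.

\begin{lm}[exchange of centres]\label{lm:key}
Let $d(u,x)\geqslant3$ and $u'\in L_x(u)$, and let $x^-$ be a $u'$-centre of $x$. Then every $y\in L_u(x)$ has a $u$-centre which belongs to $L_u(x^-)$.
\end{lm}

\begin{proof}
Put $k=d(u,x)$ and $A=\{z\in Y: d(u',z)=d(u,z)-1\}$. We first show that
\begin{equation}\label{eq:meet}
L_x(e)\cap A\neq\emptyset\qquad\text{for all }e\in I(u,x)\setminus\{x\}.
\end{equation}
We use induction on $d(u,e)$. For $e=u$ the intersection contains $u'$. Otherwise choose $e^-\in L_u(e)$. Then $e^-\in I(u,x)$ and $d(e^-,x)\geqslant2$, and by induction there is $f\in L_x(e^-)\cap A$. Let $g$ be an $x$-centre of $e^-$. It is adjacent to both $e$ and $f$, so $g\in L_x(e)$ and $d(u,g)=d(u,e)+1$. Moreover
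\[
d(u',g)\leqslant d(u',f)+1=d(u,f)=d(u,e),
\]
so $g\in A$. This proves \eqref{eq:meet}.

Now let $e$ be a $u$-centre of $y$. Then $e\in I(u,x)$ and $d(e,x)=3$. Let $w$ be an $x$-centre of $e$, so that $w$ is adjacent to $x$ and to every vertex of $L_x(e)$. By \eqref{eq:meet}, $w$ is adjacent to a vertex at distance $k-3$ from $u'$. As $d(u',x)=k-1$, it follows that $w\in L_{u'}(x)$ and $d(u,w)=k-1$.

Since $x^-$ is a $u'$-centre of $x$, it is adjacent to $w$. Also $d(u,x^-)\leqslant d(u',x^-)+1=k-2$, so $x^-\in L_u(w)$. On the other hand, $L_u(y)\subseteq L_x(e)$ because $e$ is a centre of $y$, and therefore $L_u(y)\subseteq L_u(w)$. Thus a $u$-centre of $w$ is adjacent to $x^-$ and to all of $L_u(y)$, and it lies at distance $k-3$ from $u$. It is the required centre of $y$.
\end{proof}

\begin{lm}[moving the initial point]\label{lm:start}
Let $u'\in L_v(u)$. Every normal path from $u$ to $v$ $5$-fellow travels with every normal path from $u'$ to $v$.
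\end{lm}

\begin{proof}
Let $x_0=u',\dots,x_{n-1}=v$ be a normal path. Note that $d(u,x_j)=j+1$ and $u'\in L_{x_j}(u)$ for every $j$. Choose any $y_{n-1}\in L_u(v)$. Suppose that $y_j\in L_u(x_j)$ has been chosen, where $j\geqslant2$ and $j\equiv n-1\pmod2$. Lemma \ref{lm:key}, applied with $x=x_j$ and $x^-=x_{j-2}$, gives a $u$-centre $y_{j-2}$ of $y_j$ which lies in $L_u(x_{j-2})$.

Filling in the remaining vertices, we obtain a normal path $y_0=u,\dots,y_{n-1}$ with $y_j$ adjacent to $x_j$ for every $j\equiv n-1\pmod 2$. It $3$-fellow travels with $x_0,\dots,x_{n-1}$. By Lemma \ref{lm:end}, it $2$-fellow travels with every normal path from $u$ to $v$.
\end{proof}

\begin{prop}[fellow travelling]\label{prop:ft}
Two normal paths in $Y$ whose corresponding endpoints are at distance at most $1$ $14$-fellow travel.
\end{prop}

\begin{proof}
Consider normal paths from $u$ to $v$ and from $u$ to $v'$, where $d(v,v')\leqslant1$. If $d(u,v)\neq d(u,v')$, then Lemma \ref{lm:end} applies. If $d(u,v)=d(u,v')>0$, then $v$ and $v'$ have a common lower neighbour, by (TC) or because they are equal, and we apply Lemma \ref{lm:end} twice. In all cases the paths $4$-fellow travel.

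In the same way, Lemma \ref{lm:start} and condition (TC) based at $v$ show that normal paths ending at $v$, with adjacent initial points, $10$-fellow travel. The general case follows by changing one endpoint at a time.
\end{proof}

\begin{prop}[regularity]\label{prop:reg}
The normal paths of $Y$ are exactly the paths recognized by an automaton $M(Y)$ over $Y$. The construction of $M(Y)$ is functorial with respect to isomorphisms of graphs.
\end{prop}

\begin{proof}
Let $y^+$ be a neighbour of $y$. By (TC), we have $d(u,y^+)=d(u,y)+1$ if and only if $y^+$ neither belongs to $L_u(y)$ nor has a neighbour in $L_u(y)$. In that case (QC) gives
\[
L_u(y^+)=\{y\}\cup\{w\in N(y^+): w\text{ has a neighbour in }L_u(y)\}.
\]

The states of $M(Y)$ over $y$ are the quadruples $(x,y,L,\varepsilon)$ with $x\in N(y)\cup\{y\}$, $L\subseteq N(y)$ and $\varepsilon\in\{0,1\}$. A state is initial if $x=y$ and $L=\emptyset$, and final if $\varepsilon=0$. There is an edge from $(x,y,L,\varepsilon)$ to $(y,y^+,L^+,1-\varepsilon)$ when the following three conditions hold:
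\begin{itemize}
\item $y^+\in N(y)\setminus L$, and $y^+$ has no neighbour in $L$;
\item $L^+=\{y\}\cup\{w\in N(y^+): w\text{ has a neighbour in }L\}$;
\item if $\varepsilon=1$ and $x\neq y$, then $x$ is adjacent to every vertex of $L^+$.
\end{itemize}
Consider a path $y_0=u,\dots,y_n$, and a sequence of states over it which begins with an initial state and ends with a final one. By induction on $i$, the first two conditions say exactly that the path is a geodesic and that the $i$-th state has $L=L_u(y_i)$. The bit $\varepsilon$ records the parity of $n-i$. So the third condition says exactly that the geodesic is normal.
\end{proof}

\section{Panels}\label{sec:panels}

\subsection{Geometry of panels}

\begin{df}[system of panels]\label{df:panels}
A \emph{system of panels} in a graph $X$ is a family of gated subgraphs, called \emph{panels}, each containing an edge, such that:
\begin{itemize}
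\item[(P1)] every edge of $X$ lies in exactly one panel;
\item[(P2)] the fibers of every panel are gated;
\item[(P3)] for any panels $A$ and $B$, the map $\pi_A$ is either constant or injective on $B$.
\end{itemize}
\end{df}

A graph with an edge has the trivial system, whose only panel is the whole graph. Systems of panels in $X_1$ and $X_2$ give a system in the Cartesian product, with panels $A_1\times\{x_2\}$ and $\{x_1\}\times A_2$. The edges of a CAT(0) cubical complex form a system of panels, whose fibers are the halfspaces. This last example generalizes as follows. The lemma is essentially due to Chastand \cite{Cha}, and we include the short proof.

\begin{lm}\label{lm:fc}
In a fiber-complemented graph, the elementary gated subgraphs with at least one edge form a system of panels. This system is invariant under all automorphisms.
\end{lm}

\begin{proof}
Let $ab$ be an edge, and let $A$ be the smallest gated set containing it, which exists by (G2). We show that $A$ is elementary. Let $B\subseteq A$ be gated, with at least two vertices, and let $F$ be the fiber of $B$ containing $a$. If $b\in F$, then $B\subseteq A\subseteq F$, which is impossible. So $b\notin F$, and hence $\pi_F(b)=a$. The fiber $\pi_F^{-1}(a)$ is gated and contains $a$ and $b$, so it contains $A$. In particular it contains the vertex $\pi_B(a)\in F$. Therefore $\pi_B(a)=a$, that is, $a\in B$. By symmetry $b\in B$, so $B=A$.

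Now (P1) follows from (G2), and (P2) holds by assumption. For (P3), a fiber of $A$ containing two vertices of a panel $B$ meets $B$ in a gated set with at least two vertices, so it contains $B$.
\end{proof}

For the rest of this section $X$ is a graph with a system of panels. The next three lemmas are analogues of familiar facts about hyperplanes.

\begin{lm}\label{lm:parallel}
Let $A,B$ be panels such that $\pi_A$ is injective on $B$. Then $A$ and $B$ have the same fibers, and $\pi_A|_B$ and $\pi_B|_A$ are mutually inverse isomorphisms.
\end{lm}

\begin{proof}
If $\pi_B$ were constant on $A$, with value $b_0$, we would have $d(a,b)=d(a,b_0)+d(b_0,b)$ for all $a\in A$ and $b\in B$. The vertex of $A$ nearest to $b$ would then not depend on $b$, contrary to the assumption. So $\pi_B$ is injective on $A$, by (P3).

For $b\in B$, the fiber $F$ of $A$ containing $b$ is gated and meets $B$ only in $b$. By (G4) we get $\pi_B(F)=\{b\}$, and in particular $\pi_B\pi_A(b)=b$. The same holds with $A$ and $B$ exchanged. So the two maps are mutually inverse, and they are isomorphisms by (G1). Each fiber of either panel is contained in a fiber of the other, so the fibers coincide.
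\end{proof}

\begin{df}[wall]
Two panels are \emph{parallel} if they have the same fibers. A \emph{wall} is a class $H$ of parallel panels. Its members are the \emph{$H$-panels}, and their edges are the \emph{$H$-edges}. Let $X_H$ be the set of fibers of any $H$-panel, and let $p_H\colon X\to X_H$ be the quotient map. By Lemma \ref{lm:parallel}, $X_H$ has a graph structure for which $p_H$ restricts to an isomorphism on every $H$-panel. We call $p_H(x)$ the \emph{$H$-coordinate} of $x$. Distinct walls $H,H'$ \emph{cross} if the map $(p_H,p_{H'})\colon X\to X_H\times X_{H'}$ is onto.
\end{df}

By (P3) and Lemma \ref{lm:parallel}, $p_H$ is constant on every panel not belonging to $H$. So an $H$-edge changes the $H$-coordinate and no other.

\begin{lm}\label{lm:walls}
The coordinates have the following properties.
\begin{itemize}
\item[(i)] $d(x,y)=\sum_H d(p_H(x),p_H(y))$ for all $x,y\in X$.
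\item[(ii)] Suppose that distinct walls $H,H'$ do not cross. Then $p_H$ takes the same value $\val{H}{H'}\in X_H$ on all $H'$-panels. The image of $(p_H,p_{H'})$ consists of the pairs $(c,c')$ with $c=\val{H}{H'}$ or $c'=\val{H'}{H}$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Fix $y$, and move $x$ along an edge of an $H$-panel $A$. Since $d(x,y)=d(x,\pi_A(y))+d(\pi_A(y),y)$ for $x\in A$, the left side changes by the same amount as the term of $H$. The other terms do not change. Both sides vanish for $x=y$.

(ii) Suppose that $p_H$ takes different values on two $H'$-panels. Each fiber of $p_{H'}$ is connected and meets both panels, so it contains an $H$-edge. It therefore contains a whole $H$-panel. Thus $H$ and $H'$ cross, a contradiction. So $\val{H}{H'}$ is well defined, and by symmetry so is $\val{H'}{H}$.

A fiber $p_{H'}^{-1}(c')$ with $c'\neq\val{H'}{H}$ is connected and contains no $H$-edge, so $p_H$ is constant on it. It meets an $H'$-panel, so the constant is $\val{H}{H'}$. Conversely, all the listed pairs are attained on $H$-panels and $H'$-panels.
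\end{proof}

For $u,v\in X$, let $\W(u,v)$ be the finite set of walls $H$ with $p_H(u)\neq p_H(v)$. For distinct non-crossing walls $H,H'\in\W(u,v)$ write
\[
H\prec H'\qquad\text{if}\qquad p_H(v)=\val{H}{H'}\ \text{ and }\ p_{H'}(u)=\val{H'}{H}.
\]
Informally, $H$ must be finished before $H'$ can be started.

\begin{lm}\label{lm:order}
Fix $u,v\in X$.
\begin{itemize}
\item[(i)] For distinct non-crossing $H,H'\in\W(u,v)$, exactly one of $H\prec H'$ and $H'\prec H$ holds. The relation $\prec$ has no cycles.
\item[(ii)] Let $c_H\in X_H$ be given for $H\in\W(u,v)$. Suppose that $c_H=p_H(v)$ or $c_{H'}=p_{H'}(u)$ whenever $H\prec H'$. Then there is a unique vertex whose $H$-coordinate is $c_H$ for $H\in\W(u,v)$, and $p_H(u)$ for all other $H$.
\end{itemize}
\end{lm}

\begin{proof}
(i) By Lemma \ref{lm:walls}(ii), each of $u,v$ satisfies one of the equations $p_H=\val{H}{H'}$ and $p_{H'}=\val{H'}{H}$. Neither equation holds at both vertices. This gives the first claim.

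Along a geodesic from $u$ to $v$, each coordinate moves along a geodesic, by Lemma \ref{lm:walls}(i). If $H\prec H'$, then on every $H$-edge the $H'$-coordinate equals $p_{H'}(u)$. So all $H$-edges of the geodesic come before all its $H'$-edges, and there are no cycles.

(ii) Let $Z$ be the set of vertices having the same $H$-coordinate as $u$ for all $H\notin\W(u,v)$. It is gated by (P2) and (G2), and it contains a geodesic from $u$ to $v$. For $H\in\W(u,v)$, this geodesic contains an $H$-edge, and the panel of that edge lies in $Z$. So $Z$ meets $p_H^{-1}(c_H)$. Any two of the fibers $p_H^{-1}(c_H)$ also meet, either because the walls cross or by the hypothesis and Lemma \ref{lm:walls}(ii). Now (G3) gives the vertex. It is unique by Lemma \ref{lm:walls}(i).
\end{proof}

\subsection{Scheduled paths}

From now on assume that all panels are tapered and that all vertices of $X$ have degree at most $\Delta$. Let $X'$ be the graph on the vertex set of $X$ in which distinct vertices are adjacent if they are at distance at most $\Delta$ in $X$. The symbol $d$ still refers to the distance in $X$.

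To travel from $u$ to $v$, we follow a normal path in each $X_H$. All walls are handled simultaneously, and each is started as early as possible.

\begin{df}[scheduled path]
For each $H\in\W(u,v)$ choose a normal path $\gamma_H$ in $X_H$ from $p_H(u)$ to $p_H(v)$. Define \emph{starting} and \emph{ending times} recursively by
\begin{equation}\label{eq:times}
s_H=\max\bigl(\{0\}\cup\{e_{H'}:H'\prec H\}\bigr),\qquad e_H=s_H+d(p_H(u),p_H(v)).
\end{equation}
Let $z(t)$ be the vertex whose $H$-coordinate is $\gamma_H(t-s_H)$ for $H\in\W(u,v)$, and $p_H(u)$ for the other walls. It exists by Lemma \ref{lm:order}(ii), since $H\prec H'$ implies $e_H\leqslant s_{H'}$. Let $T$ be the largest ending time, with $T=0$ if $u=v$. The sequence $z(0),\dots,z(T)$ is a \emph{scheduled path} from $u$ to $v$. We put $R_t=\{H\in\W(u,v): s_H\leqslant t<e_H\}$.
\end{df}

\begin{lm}\label{lm:running}
If $s_H\leqslant t\leqslant e_H$, then $z(t)$ lies in an $H$-panel. For $0\leqslant t<T$ we have $1\leqslant |R_t|\leqslant\Delta$ and $d(z(t),z(t+1))=|R_t|$. In particular, scheduled paths are paths in $X'$.
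\end{lm}

\begin{proof}
At such a time $t$, all predecessors of $H$ are at their terminal values and all successors are at their initial values. By Lemma \ref{lm:order}(ii), we may replace the $H$-coordinate of $z(t)$ by an adjacent vertex of $X_H$. This gives an $H$-edge at $z(t)$. Different walls give different edges, so $|R_t|\leqslant\Delta$.

For $0\leqslant t<T$, take a wall $H$ with $e_H>t$ and with $s_H$ as small as possible. If $s_H>t$, then some predecessor of $H$ ends at time $s_H$ and starts earlier, which is impossible. So $H\in R_t$. The formula for the distance follows from Lemma \ref{lm:walls}(i).
\end{proof}

\begin{prop}[fellow travelling]\label{prop:sft}
Let $z,z'$ be scheduled paths from $u$ to $v$ and from $u'$ to $v'$, where $d(u,u')+d(v,v')\leqslant1$. Then $d(z(t),z'(t))\leqslant15(2\Delta+1)$ for all $t$.
\end{prop}

\begin{proof}
We first show that $|s_H-s'_H|\leqslant1$ for all $H\in\W(u,v)\cap\W(u',v')$, where primes refer to $z'$. This is clear if the endpoints agree. Otherwise one endpoint moves along an $H_0$-edge, for some wall $H_0$. The walls other than $H_0$, their endpoint coordinates and the relation $\prec$ among them are then the same for both pairs.

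Suppose that the terminal point moves. Then $v$ and $v'$ lie in an $H_0$-panel. A relation $H_0\prec H$ would give $p_H(u)=\val{H}{H_0}=p_H(v)$, which is impossible. So $H_0$ has no successors, for either pair, and its predecessors are all the walls of the pair which are distinct from it and do not cross it. Hence $s_H=s'_H$ whenever both are defined.

Suppose that the initial point moves. By the symmetric argument $H_0$ has no predecessors, and it precedes every other wall of the pair which does not cross it. Its ending times for the two pairs are $d(p_{H_0}(u),p_{H_0}(v))$ and $d(p_{H_0}(u'),p_{H_0}(v))$. Here we read the ending time as $0$ when $H_0$ does not belong to the pair, which does not affect \eqref{eq:times}. These two numbers differ by at most $1$. Induction along $\prec$, using \eqref{eq:times}, gives $|s_H-s'_H|\leqslant1$.

By Proposition \ref{prop:ft}, the $H$-coordinates of $z(t)$ and $z'(t)$ are therefore at distance at most $15$ for every wall belonging to both pairs. If $H_0$ belongs to only one pair, its path has length $1$ and the two $H_0$-coordinates are at distance at most $1$.

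Finally, let $H\neq H_0$ belong to $\W(u,v)$. If $t<s_H$, then both $H$-coordinates equal $p_H(u)$. If $t>e_H$, then both equal $p_H(v)$. So they can differ only if $H\in R_{t-1}\cup R_t$. Thus at most $2\Delta+1$ coordinates differ, and Lemma \ref{lm:walls}(i) gives the bound.
\end{proof}

\begin{prop}[regularity]\label{prop:sreg}
The scheduled paths are exactly the paths recognized by an automaton over $X'$. This automaton is equivariant under every group of automorphisms of $X$ preserving the system of panels.
\end{prop}

\begin{proof}
A state over $z$ is a triple $(z,R,q)$. Here $R$ is a set of walls, each having a panel through $z$, and $q=(q_H)_{H\in R}$, where $q_H$ is a state of $M(X_H)$ over $p_H(z)$. At most $\Delta$ panels contain $z$, so finitely many states lie over $z$. The state is initial if $R=\emptyset$, and final if every $q_H$ is final. There is an edge from $(z,R,q)$ to $(z^+,R^+,q^+)$ when the following conditions hold.
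\begin{itemize}
\item[(A1)] $R^+\neq\emptyset$, every wall of $R^+$ has a panel through $z$, and $p_H(z^+)=p_H(z)$ for all $H\notin R^+$.
\item[(A2)] For $H\in R\cap R^+$, there is an edge of $M(X_H)$ from $q_H$ to $q^+_H$. For $H\in R^+\setminus R$, there is an edge to $q_H^+$ from an initial state over $p_H(z)$. For $H\in R\setminus R^+$, the state $q_H$ is final.
\item[(A3)] If $R\neq\emptyset$, then for every $H\in R^+\setminus R$ some wall of $R\setminus R^+$ does not cross $H$.
\end{itemize}
These conditions give $d(z,z^+)=|R^+|\in[1,\Delta]$, so we have an automaton over $X'$. It is equivariant because $M(X_H)$ is functorial.

A scheduled path is recognized. Over $z(t)$ take $R=R_{t-1}$, with the states $q_H$ supplied by Proposition \ref{prop:reg}. Condition (A1) follows from Lemma \ref{lm:running}, condition (A2) from the normality of the paths $\gamma_H$, and condition (A3) from \eqref{eq:times}.

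Conversely, let $z(0)=u,\dots,z(T)=v$ be recognized, and let $Q_t$ be the set of walls in the state over $z(t+1)$. A \emph{run} of $H$ is a maximal interval $[a,b]$, with $a<b$, such that $H\in Q_t$ for $a\leqslant t<b$. By (A2), during a run the $H$-coordinate traces a normal path, and so a geodesic of positive length. By (A1), it is constant outside the runs, and $z(a)$ lies in an $H$-panel.

We claim that each wall has at most one run. If not, let $a>0$ be the earliest time at which some wall $H$ begins a second run. By (A3), some wall $H'$ not crossing $H$ has a run ending at $a$. By the choice of $a$, this is the first run of $H'$. Hence $p_{H'}(z(t))\neq p_{H'}(z(a))$ for all $t<a$. But $z(a)$ lies in an $H$-panel, and so does $z(a_0)$, where $a_0<a$ is the beginning of the first run of $H$. By Lemma \ref{lm:walls}(ii), both vertices have $H'$-coordinate $\val{H'}{H}$. This contradiction proves the claim.

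It follows that the walls having a run are those of $\W(u,v)$. Let $[a_H,b_H]$ be the run of $H$. If $H'\prec H$, then
\[
p_{H'}(z(a_H))=\val{H'}{H}=p_{H'}(v),
\]
so $b_{H'}\leqslant a_H$. If $a_H>0$, then (A3) gives a wall $H'$ not crossing $H$ with $b_{H'}=a_H$. We cannot have $H\prec H'$, as this would give $b_H\leqslant a_{H'}<a_H$. So $H'\prec H$. Thus the numbers $a_H,b_H$ satisfy the recursion \eqref{eq:times}, and the path is scheduled.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $G$ act geometrically on $X$, preserving a system of tapered panels. The degrees in $X$ are bounded by some $\Delta$, and $G$ acts geometrically on $X'$. Fix a vertex $v_0$. In the automaton of Proposition \ref{prop:sreg}, keep as initial and final states only those lying over $Gv_0$. The resulting automaton is $G$-equivariant and recognizes exactly the scheduled paths with both ends in $Gv_0$. So condition (i) of Theorem \ref{thm:swi} holds.

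Take two such paths whose corresponding endpoints are at distance at most $\ell$ in $X'$. One pair of endpoints can be moved to the other in at most $2\Delta\ell$ steps along edges of $X$, and each intermediate pair is joined by a scheduled path. By Proposition \ref{prop:sft}, the two paths $15(2\Delta+1)(2\Delta\ell+1)$-fellow travel in $X$, and hence in $X'$. So condition (ii) holds, and $G$ is biautomatic.

It remains to treat the three special cases, where we may assume that $X$ has an edge. In case (a), Theorem \ref{thm:bucolic} and Lemma \ref{lm:fc} give a $G$-invariant system of weakly bridged panels, and these are tapered by Example \ref{ex:bridged}. In case (b), take the trivial system of panels. Case (c) follows from case (b) and Proposition \ref{prop:cube}.
\end{proof}

\section{Final remarks}\label{sec:final}

The paths we construct depend only on the graph and its panels. For a tapered or bucolic graph they therefore serve simultaneously for all groups acting geometrically. Section \ref{sec:panels} uses only three properties of normal paths: they are geodesics joining all pairs of vertices, they fellow travel with a uniform constant, and they are recognized by functorial automata. So the same proof applies to panels of any other kind carrying paths with these properties.

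By Proposition \ref{prop:cube}, a weakly modular graph can fail to be tapered only by containing cubes. Our theorem handles the cubes which arise from crossing walls, but not those which prevent a single panel from being tapered. We expect that this restriction can be removed.

\begin{conj}
Every group acting geometrically on a weakly modular graph is biautomatic.
\end{conj}

A first test case is given by the weakly modular graphs without induced $K_{2,3}$ and $W_4^-$. These are fiber-complemented \cite{Cha}, so by Lemma \ref{lm:fc} and the remark above it would be enough to solve the following problem.

\begin{oprob}
Construct paths with the three properties above in every elementary weakly modular graph of bounded degree without induced $K_{2,3}$ and $W_4^-$.
\end{oprob}

Finally, a tiling of the plane by unit triangles and squares violates (TC) as soon as a triangle and a square share an edge. The CAT(0) triangle-square complexes of \cite{LM,Kan} are therefore not weakly modular in general, and we make no claim about them. They mix the cubical and systolic geometries in a different way from the graphs considered here.

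\textsc{Keywords and phrases:} biautomaticity, bucolic complexes, weakly modular graphs, systolic complexes, CAT(0) cubical complexes

\end{document}
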